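\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\mH}{\mathcal H}
\newcommand{\mV}{\mathcal V}
\newcommand{\mS}{\mathcal S}
\newcommand{\mP}{\mathcal P}
\newcommand{\mA}{\mathcal A}
\newcommand{\lop}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\sc On the optimal constants in the equivalence of Sobolev norms in Malliavin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the best dimension-free constant $\tau^*_{k,q}$ with which the graph norm of the $k$-th Malliavin derivative controls the full $L^q$-Sobolev norm of a Hilbert-valued random variable. For $q>1$, Addona, Muratori and Rossi gave an explicit bound of size $\exp((\frac14+o(1))k^2\log k)$; the equivalence for $q=1$ and all $k$ was proved recently by Wang. For $q\ge2$ we obtain the exact asymptotics $\tau^*_{k,q}\sim(\sum_{j\ge0}(j!)^{-q/2})^{1/q}\sqrt{(k-1)!}$. For $1\le q<2$ we show that $\tau^*_{k,q}/\sqrt{(k-1)!}$ lies between two growing exponentials. We also prove dimension-free Landau--Kolmogorov inequalities for all $q\in[1,\infty)$, whose naturally normalized constants are bounded in $k$ if and only if $q\ge2$. The ``only if'' part comes from a recursive construction which disproves, for every $q\in(1,2)$, the Gaussian Bernstein--Markov inequality proposed by Eskenazis and Ivanisvili; this was the range left open by Chen, Chewi, Lu and Zhang. In the same range, the construction gives a negative answer to a question of Mendel and Naor on tail spaces.
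\end{abstract}

\section{Introduction}

We first fix the notation for Malliavin derivatives and Sobolev norms. We then formulate the quantitative version of the equivalence problem and describe our answers to it.

\subsection{Background and notation}

\subsubsection{Malliavin derivatives and Sobolev norms}

Let $\mH$ and $\mV$ be real separable Hilbert spaces and let $W$ be an isonormal Gaussian process over $\mH$. The space $\mS_\mV$ consists of the random variables
\[
F=f(X),\qquad X=(W(h_1),\dots,W(h_n)),
\]
where $h_1,\dots,h_n$ are orthonormal and $f$ is a smooth map from $\R^n$ to a finite-dimensional subspace of $\mV$, with derivatives of all orders growing at most polynomially. The Malliavin derivative $D^\ell F$ is the tensor $\nabla^\ell f(X)$, regarded as an element of the Hilbert space $\mH^{\otimes\ell}\otimes\mV$. We write $|\cdot|$ for all Hilbert norms, $\|F\|_q:=(\E|F|^q)^{1/q}$ and $\overline q:=q/(q-1)$. For $k\ge2$ and $q\in[1,\infty)$, the full Sobolev norm and the graph norm are
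\[
\|F\|_{\mathcal D(k,q)}:=\Big(\sum_{\ell=0}^k\|D^\ell F\|_q^q\Big)^{1/q},\qquad
\|F\|_{\mathcal G(k,q)}:=\|F\|_q+\|D^kF\|_q .
\]
Our inequalities are stated on $\mS_\mV$, and extend by density to its completion $\mathbb D^{k,q}(\mV)$ under the first norm.

\subsubsection{Polynomials and Wiener chaos}

We let $\mP_d(\mV)\subset\mS_\mV$ be the set of those $F$ for which $f$ is a polynomial of degree at most $d$. The projection onto the $m$-th Wiener chaos is $J_m$, and
\[
\Pi_d:=\sum_{m\le d}J_m,\qquad T_r:=\sum_{m\ge0}r^mJ_m\quad(0\le r\le1),\qquad \lop:=-\sum_{m\ge0}mJ_m .
\]
Thus $T_{e^{-t}}$ is the Ornstein--Uhlenbeck semigroup and $\lop$ is its generator. The known facts that we use are stated in Appendix~\ref{app}. Throughout, $(d)_\ell:=d!/(d-\ell)!$, $0^0:=1$, and
\[
\kappa_q:=\max\{1,q-1\},\qquad
b_q:=\begin{cases}1&\text{for }q\ge2,\\ \min\{2/\sqrt q,\ e^{2/q-1}\}&\text{for }1\le q<2,\end{cases}
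\qquad \Lambda(d):=\frac{\log d}{\log\log d}.
\]

\subsection{Motivations and description of the main results}

Let $\tau^*_{k,q}$ be the smallest constant such that
\[
\|F\|_{\mathcal D(k,q)}\le\tau^*_{k,q}\,\|F\|_{\mathcal G(k,q)}\qquad\text{for all }\mH,\ \mV\text{ and }F\in\mS_\mV .
\]
Addona, Muratori and Rossi \cite[Theorem 2.1]{AMR} bounded $\tau^*_{k,q}$, for $q>1$, by an explicit product which exceeds $\prod_{\ell<k}\sqrt{\ell!}=\exp((\frac14+o(1))k^2\log k)$. For $q=1$ they treated $k=2$. When $\dim\mH<\infty$ they also showed that the coefficient of $\|D^kF\|_q$ can be brought arbitrarily close to $1$, with a coefficient of $\|F\|_q$ that diverges with the dimension \cite[Theorem 2.4]{AMR}. The equivalence for $q=1$ and $k\ge3$, which they left open, has since been established by Wang \cite{Wan}.

Our subject is the true size of these constants. We find the asymptotics of $\tau^*_{k,q}$ for $q\ge2$, and its order up to an exponential factor for $q<2$, including $q=1$. We also remove the dimension from \cite[Theorem 2.4]{AMR}, by proving multiplicative inequalities for the intermediate derivatives. In both problems the behavior changes at $q=2$.

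\section{Main results and outline of the paper}

We state the main results, then the auxiliary ones on which they rest, and then compare them with the literature.

\subsection{Statement of the main results}

\subsubsection{The optimal constant for $\boldsymbol{q\in[2,\infty)}$}

\begin{theorem}\label{thm1}
For every $q\in[2,\infty)$,
\[
\lim_{k\to\infty}\frac{\tau^*_{k,q}}{\sqrt{(k-1)!}}=\Big(\sum_{j=0}^\infty\frac1{(j!)^{q/2}}\Big)^{1/q}.
\]
Moreover, for every $k\ge2$,
\[
\sqrt{(k-1)!}\le\tau^*_{k,q}\le\max\big\{6\sqrt{(k-1)!},\ 25\,(q-1)^{k/2}\big\}.
\]
\end{theorem}

The order $\sqrt{(k-1)!}$ is also the correct one for real-valued random variables, see Remark~\ref{rem_scalar}.

\subsubsection{The optimal constant for $\boldsymbol{q\in[1,2)}$}

\begin{theorem}\label{thm2}
For every $q\in[1,2)$ and $k\ge2$,
\[
\frac1{3\sqrt k}\Big(\frac2q\Big)^{\frac{k-1}2}\le\frac{\tau^*_{k,q}}{\sqrt{(k-1)!}}\le25\,b_q^{\,k-1}.
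\]
The lower bound already holds for $\mV=\R$ and $\dim\mH=2$.
\end{theorem}

In particular $\tau^*_{k,1}\le25\cdot2^{k-1}\sqrt{(k-1)!}$, and $\log\tau^*_{k,q}=\frac12k\log k+O(k)$ for every $q\ge1$. We do not determine the exact exponential rate for $q<2$. The two rates above tend to $1$ as $q\uparrow2$, and equal $\sqrt2$ and $2$ at $q=1$.

\subsubsection{Interpolation inequalities for $\boldsymbol{q\in[1,\infty)}$}

For $0\le\ell\le d$, define the Bernstein--Markov constant
\[
B_q(d,\ell):=\sup\frac{\|D^\ell P\|_q}{\|P\|_q},
\]
the supremum being over all $\mH$, $\mV$ and nonzero $P\in\mP_d(\mV)$. It is finite by Lemma~\ref{lemB} below. The next result reduces the equivalence problem to these constants.

\begin{theorem}\label{thm3}
Let $q\in[1,\infty)$, $k\ge2$, $0\le\ell<k$ and $M_{k,q}:=4\kappa_q^{k/2}/\sqrt{(k-1)!}$. Then, for all $F\in\mS_\mV$ and $\rho\in(0,1]$,
\begin{equation}\label{main}
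\|D^\ell F\|_q\le B_q(k-1,\ell)\Big(\rho^{-\ell}\|F\|_q+\rho^{k-\ell}M_{k,q}\|D^kF\|_q\Big)
\end{equation}
and
\begin{equation}\label{full}
\|F\|_{\mathcal D(k,q)}\le\frac{6\,b_q^{k-1}\sqrt{(k-1)!}}{\rho^{k-1}}\,\|F\|_q+\big(1+24\,b_q^{k-1}\kappa_q^{k/2}\rho\big)\|D^kF\|_q .
\end{equation}
\end{theorem}

For $\rho=1$ the coefficient of $\|F\|_q$ in \eqref{main} is the best possible, since $D^k$ vanishes on $\mP_{k-1}(\mV)$. For small $\rho$, inequality \eqref{full} is the dimension-free form of \cite[Theorem 2.4]{AMR}.

Now let $L_{k,q}$ be the smallest $L$ such that the Landau--Kolmogorov inequality
\begin{equation}\label{LK}
\|D^\ell F\|_q\le L^\ell\Big(k^{\ell/2}\|F\|_q+\|F\|_q^{1-\ell/k}\|D^kF\|_q^{\ell/k}\Big)
\end{equation}
holds for all $\mH$, $\mV$, $F\in\mS_\mV$ and $1\le\ell<k$. The lower bound in Lemma~\ref{lemB} shows that the factor $k^{\ell/2}$ is needed for every $q$.

\begin{corollary}\label{cor}
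The sequence $(L_{k,q})_{k\ge2}$ is bounded if and only if $q\ge2$. More precisely:
\begin{itemize}
\item[(i)] if $q\in[2,\infty)$, then $L_{k,q}\le14\sqrt{q-1}$;
\item[(ii)] if $q\in[1,2)$, then $L_{k,q}\le22\sqrt k$, and for every $\alpha<\frac12\log\frac2q$ we have $L_{k,q}\ge e^{\alpha\Lambda(k)}$ for all large $k$.
\end{itemize}
\end{corollary}

\subsection{Outline of the paper and auxiliary results}

Everything starts from the splitting
\begin{equation}\label{split}
D^\ell F=\big(D^\ell F-\Pi_{k-1-\ell}D^\ell F\big)+D^\ell\,\Pi_{k-1}F .
\end{equation}
The first term is handled by a Poincar\'e inequality, and the second by estimates for polynomials.

\subsubsection{Higher-order Poincar\'e inequality}

\begin{theorem}\label{thmP}
Let $q\in[1,\infty)$ and $k\ge1$. Then, for all $F\in\mS_\mV$,
\[
\|F-\Pi_{k-1}F\|_q\le\frac{2\,\kappa_q^{k/2}}{\sqrt{k!}}\,\|D^kF\|_q .
\]
For $q\in[1,2]$ the constant is optimal up to the factor $2$.
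\end{theorem}

Iterating the first-order inequality \cite[Theorem 2.6]{AMR} does not produce the factor $1/\sqrt{k!}$, which is what makes the last term of \eqref{main} negligible for large $k$.

\subsubsection{Norms of Malliavin derivatives of polynomials}

\begin{lemma}\label{lemB}
Let $q\in[1,\infty)$, $d\ge1$, $0\le\ell\le d$ and $j:=d-\ell$. Then
\[
\sqrt{(d)_\ell}\le B_q(d,\ell)\le\min\Big\{b_q^d\sqrt{d!\,e^j/j^j},\ \ b_q^d\,(ed)^{\ell/2},\ \ (ed)^\ell\Big\}.
\]
\end{lemma}

\begin{lemma}\label{lemA}
Let $q\in[2,\infty)$ and fix $j\ge0$. Then $B_q(d,d-j)\sim\sqrt{d!/j!}$ as $d\to\infty$.
\end{lemma}

\subsubsection{Counterexamples for $\boldsymbol{q<2}$}

For $q\ge2$ the constant $B_q(d,1)$ has order $\sqrt d$. Part (i) of the next theorem shows that this fails for every $q<2$. Part (ii) is not needed for the results above, but has almost the same proof.

\begin{theorem}\label{thmC}
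Let $\dim\mH=\infty$.
\begin{itemize}
\item[(i)] Let $q\in[1,2)$ and $\alpha<\frac12\log\frac2q$. For all large $d$ there is a nonzero $P\in\mP_d(\R)$ with
\[
\|DP\|_q\ge\sqrt d\;e^{\alpha\Lambda(d)}\,\|P\|_q .
\]
\item[(ii)] Let $q\in(1,2)$ and $\alpha<\log(2-\frac q2)$. For all large $d$ there is a nonzero polynomial $F\in\mS_\R$ with $\Pi_{d-1}F=0$ and
\[
\|\lop F\|_q\le d\;e^{-\alpha\Lambda(d)}\,\|F\|_q .
\]
\end{itemize}
\end{theorem}

\subsection{Previous work}

For $q>1$ the equivalence of the two norms goes back to Meyer \cite{Mey}, with vector-valued extensions in \cite{Sug,PV} and explicit constants in \cite{AMR}. For $q=1$ and arbitrary $k$ it is due to Wang \cite[\S5]{Wan}; see also \cite{WYZZZ}, where the problem is studied on convex domains. We claim no novelty for the qualitative equivalence. As far as we know, the growth of the optimal constant had not been identified for $q\ne2$. Our proof of Theorem~\ref{thmP} is a higher-order version of the duality argument in \cite[\S4]{AMR}. Higher-order Poincar\'e-type inequalities of a different form appear in \cite{HL}, and second-order Gaussian Landau--Kolmogorov inequalities on $\R^n$ in \cite{OP}.

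Eskenazis and Ivanisvili \cite[Question 3]{EI} asked whether $\|DP\|_q\le C_q\sqrt d\,\|P\|_q$ holds on $\mP_d(\R)$, and proved this with a larger power of $d$. Kosov \cite{Kos} answered affirmatively for even integers $q$, and Chen, Chewi, Lu and Zhang \cite{CCLZ} for all $q\ge2$. The latter authors also ruled out $q=1$, and left open the range $1<q<2$, where they expected the inequality to hold. Theorem~\ref{thmC}(i) shows that it does not, and so completes the answer. Theorem~\ref{thmC}(ii) shows that $\|\lop F\|_q\ge c_q\,d\,\|F\|_q$ fails on $\{\Pi_{d-1}F=0\}$ for $1<q<2$. This inequality is the Gaussian form \cite[Question 7]{EI} of a question of Mendel and Naor \cite{MN} on the Hamming cube; as noted in \cite{EI}, a positive answer on the cube would imply it.

For $q\ge2$, the idea of estimating derivatives by comparing real and complex Gaussian moments is from \cite{CCLZ}. There the comparison is obtained for homogeneous polynomials by a moment recursion, and then transferred to even and odd parts. Lemma~\ref{lemZ}(a) is a variant of it, which we prove by subharmonicity, and for $q\ge2$ the bound $(ed)^{\ell/2}$ in Lemma~\ref{lemB} follows from their work up to a factor $C^\ell$. Lemma~\ref{lemZ}(b) uses the rotation of Maurey and Pisier \cite{Pis}, as in \cite[\S2]{EI}. Finally, two ingredients of our counterexample are classical: the products $\prod(1+\ii\theta y_a)$ of Salem and Zygmund \cite{SZ}, and the amplification of a gap by repeated composition, familiar from Boolean function complexity \cite{NS}.

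\subsection{Plan of the paper}

In \S\ref{sec3} the main results are deduced from the auxiliary ones. Theorem~\ref{thmP} is proved in \S\ref{sec4}, Lemmas~\ref{lemB} and~\ref{lemA} in \S\ref{sec5}, and Theorem~\ref{thmC} in \S\ref{sec6}. Appendix~\ref{app} lists the results quoted from the literature.

\section{Proofs of the main results}\label{sec3}

We shall use the following test functions several times. Let $G_1,G_2,\dots$ be products of $d$ independent standard Gaussian variables, built on disjoint sets of variables, and let $v_1,v_2,\dots\in\mV$ be orthonormal. Then $Q_N:=N^{-1/2}\sum_{a\le N}G_av_a$ belongs to the $d$-th chaos, and $|D^\ell Q_N|^2=N^{-1}\sum_{a\le N}|D^\ell G_a|^2$. The summands are i.i.d., have finite moments of all orders, and have mean $(d)_\ell$ by \eqref{chaos}. The law of large numbers gives
\begin{equation}\label{test}
\lim_{N\to\infty}\|D^\ell Q_N\|_q=\sqrt{(d)_\ell}\qquad(0\le\ell\le d,\ 1\le q<\infty).
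\end{equation}
In the rest of this section $d:=k-1$ and $M:=M_{k,q}$.

\begin{proof}[Proof of Theorem \ref{thm3} assuming Theorem \ref{thmP} and Lemma \ref{lemB}]
Put $B:=B_q(d,\ell)$. We use \eqref{split}, and apply Theorem~\ref{thmP} to $D^\ell F$ at order $k-\ell$ and to $F$ at order $k$:
\[
\|D^\ell F\|_q\le\frac{2\kappa_q^{(k-\ell)/2}}{\sqrt{(k-\ell)!}}\|D^kF\|_q+B\Big(\|F\|_q+\frac{2\kappa_q^{k/2}}{\sqrt{k!}}\|D^kF\|_q\Big).
\]
Since $B\ge\sqrt{(d)_\ell}$, we have $1/\sqrt{(k-\ell)!}\le B/\sqrt{d!}$. This proves \eqref{main} for $\rho=1$.

For general $\rho$, write $F=f(X)$ and let $X'$ be an independent copy of $X$. For fixed $x$, the case just proved applies to $f_x(y):=f(\sqrt{1-\rho^2}\,x+\rho y)$ and gives
\[
\|\nabla^\ell f_x(X')\|_q\le B\big(\|f_x(X')\|_q+M\|\nabla^kf_x(X')\|_q\big).
\]
Take the $L^q$ norm in $x$ with respect to the law of $X$. As $\sqrt{1-\rho^2}X+\rho X'$ is distributed as $X$, the three norms become $\rho^\ell\|D^\ell F\|_q$, $\|F\|_q$ and $\rho^k\|D^kF\|_q$. This is \eqref{main}.

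Finally, $\sum_{j\ge0}\sqrt{e^j/j^j}<6$: the terms with $j\le6$ add up to less than $5.7$, and the others to at most $\sum_{j\ge7}(e/7)^{j/2}<0.1$. Hence $\sum_{\ell\le d}B_q(d,\ell)\le6\,b_q^d\sqrt{d!}$, and \eqref{full} follows by summing \eqref{main} over $\ell$ and adding $\|D^kF\|_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} assuming also Lemma \ref{lemA}]
Since $D^kQ_N=0$, formula \eqref{test} gives
\begin{equation}\label{low}
\tau^*_{k,q}\ge\sqrt{d!}\,\Big(\sum_{j=0}^d(j!)^{-q/2}\Big)^{1/q}.
\end{equation}
Together with \eqref{full} for $\rho=1$, this proves the bounds for fixed $k$. Next, let $S_d:=(\sum_{\ell\le d}B_q(d,\ell)^q)^{1/q}$. By \eqref{main},
\[
\tau^*_{k,q}\le\max\{S_d,\ 1+MS_d\}.
\]
Lemma~\ref{lemA} and dominated convergence, justified by Lemma~\ref{lemB}, show that $S_d/\sqrt{d!}$ tends to $(\sum_{j\ge0}(j!)^{-q/2})^{1/q}$. As $M\to0$ when $k\to\infty$, this matches \eqref{low}.
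\end{proof}

\begin{remark}[Real-valued random variables]\label{rem_scalar}
Let $q\ge2$ and $\widetilde Q_N:=N^{-1/2}\sum_{a\le N}G_a$. Then $\|D^\ell\widetilde Q_N\|_q\ge\|D^\ell\widetilde Q_N\|_2=\sqrt{(d)_\ell}$. By the central limit theorem and \eqref{moments}, $\|\widetilde Q_N\|_q$ tends to the $L^q$ norm of a standard Gaussian variable, which is at most $\sqrt{q-1}$. So for $\mV=\R$ and $\dim\mH=\infty$, the bound \eqref{low} holds up to a factor $\sqrt{q-1}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm2}]
The upper bound follows from \eqref{full} with $\rho=1$. For the lower bound, let $\xi:=(X_1+\ii X_2)/\sqrt2$ and $P:=\Re\xi^d$. This polynomial is harmonic and homogeneous, so it lies in the $d$-th chaos, and the constant tensor $D^dP$ has norm $\sqrt{d!}\,\|P\|_2$. The variable $|\xi|^2$ is exponentially distributed. Stirling's bounds give $d!\ge2(d/e)^d$, and $\Gamma(1+x)\le3\sqrt x\,(x/e)^x$ for $x\ge\frac12$. Therefore
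\[
\|P\|_2=\sqrt{d!/2}\ge\Big(\frac de\Big)^{d/2},\qquad
\|P\|_q\le\Gamma\Big(1+\frac{qd}2\Big)^{1/q}\le3\sqrt d\,\Big(\frac{qd}{2e}\Big)^{d/2}.
\]
We conclude from $\tau^*_{k,q}\ge\sqrt{d!}\,\|P\|_2/\|P\|_q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} assuming also Theorem \ref{thmC}]
Let $F\ne0$. In \eqref{main} choose $\rho=1$ if $M\|D^kF\|_q\le\|F\|_q$, and $\rho^k=\|F\|_q/(M\|D^kF\|_q)$ otherwise. In both cases
\[
\|D^\ell F\|_q\le B_q(d,\ell)\Big(\|F\|_q+2M^{\ell/k}\|F\|_q^{1-\ell/k}\|D^kF\|_q^{\ell/k}\Big).
\]
Moreover $M^{1/k}\le(16k)^{1/(2k)}\sqrt{e\kappa_q/k}\le4\sqrt{\kappa_q/k}$ for $k\ge2$. For $q\ge2$, the bound $B_q(d,\ell)\le(ek)^{\ell/2}$ yields $L_{k,q}\le8\sqrt{e\kappa_q}$. For $q<2$, the bound $B_q(d,\ell)\le(ek)^\ell$ yields $L_{k,q}\le8e\sqrt k$. For the lower bound, test \eqref{LK} with $\ell=1$ on the polynomial of degree at most $k-1$ given by Theorem~\ref{thmC}(i), applied with a slightly larger $\alpha$.
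\end{proof}

\section{Poincar\'e inequality: proof of Theorem \ref{thmP}}\label{sec4}

Let $q\in(1,\infty)$, $r\in[0,1)$ and $G=g(X)\in\mS_\mV$. Apply \eqref{mean} to $y\mapsto g(rx+\sqrt{1-r^2}\,y)$. By Mehler's formula \eqref{mehler}, the result is
\[
(1-r^2)^{k/2}\,|T_rD^kG|\le\sqrt{k!}\,\kappa_q^{k/2}\big(T_r|G|^{\overline q}\big)^{1/\overline q}.
\]
Since $T_r$ preserves expectations,
\begin{equation}\label{smooth}
\|T_rD^kG\|_{\overline q}\le\sqrt{k!}\,\kappa_q^{k/2}(1-r^2)^{-k/2}\|G\|_{\overline q}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmP}]
For $m\ge k$ we have $\int_0^1(1-r)^{k-1}r^{m-k}\,dr=(k-1)!/(m)_k$. By \eqref{chaos}, every polynomial $G$ therefore satisfies
\[
\E\langle F-\Pi_{k-1}F,G\rangle=\int_0^1\frac{(1-r)^{k-1}}{(k-1)!}\,\E\langle D^kF,T_rD^kG\rangle\,dr .
\]
Let $q>1$. By \eqref{smooth} and $1-r^2\ge1-r$, the right-hand side is at most
\[
\frac{\sqrt{k!}\,\kappa_q^{k/2}}{(k-1)!}\int_0^1(1-r)^{\frac k2-1}dr\ \|D^kF\|_q\|G\|_{\overline q}=\frac{2\kappa_q^{k/2}}{\sqrt{k!}}\,\|D^kF\|_q\|G\|_{\overline q}.
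\]
Polynomials are dense in $L^{\overline q}$, so the inequality follows. The case $q=1$ is obtained by letting $q\downarrow1$. By \eqref{test} with $d=k$, the constant cannot be smaller than $1/\sqrt{k!}$.
\end{proof}

The same argument applies to the identity $\E\langle F-T_rF,G\rangle=\int_r^1\E\langle DF,T_uDG\rangle\,du$. It gives the following known estimate (cf.\ \cite{Led}), needed in \S\ref{sec6}:
\begin{equation}\label{pseudo}
\|F-T_rF\|_q\le2\sqrt{1-r}\,\|DF\|_q\qquad(1\le q\le2).
\end{equation}

\section{Norms of Malliavin derivatives of polynomials:\\ proofs of Lemmas \ref{lemB} and \ref{lemA}}\label{sec5}

Let $P=p(X)\in\mP_d(\mV)$, and extend $p$ to a holomorphic polynomial from $\C^n$ to some $\C^{n'}$. Let $X,X',X''$ be independent standard Gaussian vectors in $\R^n$ and put $Z:=(X'+\ii X'')/\sqrt2$. The monomials $Z^\beta$ are orthogonal, with $\E|Z^\beta|^2=\beta!$. Taylor's formula then gives, for $s>0$,
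\begin{equation}\label{U}
U_s(x):=\E\,|p(x+\sqrt s\,Z)|^2=\sum_{\ell=0}^d\frac{s^\ell}{\ell!}\,|\nabla^\ell p(x)|^2 .
\end{equation}
So we need to control the growth of $p$ in the complex domain.

\begin{lemma}\label{lemZ}
Let $s,t>0$.
\begin{itemize}
\item[(a)] If $q\ge2$, then $\|p(X+\sqrt s\,Z)\|_q\le(1+s)^{d/2}\|P\|_q$.
\item[(b)] If $q\ge1$, then $\|p(X+\sqrt2\sinh(t)\,Z)\|_q\le e^{dt}\|P\|_q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By continuity we may take $q>2$. It suffices to treat scalar polynomials with complex coefficients. Indeed, if $\xi$ is an independent standard complex Gaussian vector in $\C^{n'}$, then $\E|\sum_a\xi_av_a|^q$ is a constant multiple of $|v|^q$, so we can apply the scalar result to $\sum_a\xi_ap_a$ and average its $q$-th power.

Let $Q(\zeta,w):=\zeta^dp(w/\zeta)$, a holomorphic polynomial on $\C\times\C^n$. For $|\zeta|\le1$ put $V_\zeta:=\zeta X+\sqrt{1-|\zeta|^2}\,Z$. The coordinates of $V_\zeta$ are independent centered Gaussian variables, with $\E|V_{\zeta,a}|^2=1$ and $\E V_{\zeta,a}^2=\zeta^2$. Let $u$ be smooth, with derivatives of polynomial growth. Differentiating a Gaussian expectation with respect to its covariance, we obtain for $|\zeta|<1$, in Wirtinger notation,
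\[
\partial_\zeta\,\E u(\zeta,V_\zeta)=\E(\mA u)(\zeta,V_\zeta),\qquad
\partial_{\bar\zeta}\,\E u(\zeta,V_\zeta)=\E(\overline{\mA}u)(\zeta,V_\zeta),
\]
where $\mA:=\partial_\zeta+\zeta\sum_a\partial_{w_a}^2$ and $\overline{\mA}:=\partial_{\bar\zeta}+\bar\zeta\sum_a\partial_{\bar w_a}^2$. Take $u=\phi(Q)$ with $\phi:\C\to\R$ smooth. The functions $c_1:=\mA Q$ and $c_2:=\zeta\sum_a(\partial_{w_a}Q)^2$ are holomorphic, so the chain rule gives
\[
\overline{\mA}\mA\,\phi(Q)=\sum_{\mu,\nu=1}^2(\partial^\mu\bar\partial^\nu\phi)(Q)\,c_\mu\overline{c_\nu}.
\]
Hence $\zeta\mapsto\E\phi(Q(\zeta,V_\zeta))$ is subharmonic whenever the matrix $(\partial^\mu\bar\partial^\nu\phi)_{\mu,\nu=1,2}$ is positive semidefinite everywhere.

For $\phi_0(z):=|z|^q$ and $z\ne0$, this matrix equals $(g^{(\mu)}\overline{g^{(\nu)}})_{\mu,\nu}$, where $g$ is a local branch of $z^{q/2}$. It is thus positive semidefinite. Since $q>2$, we have $\phi_0\in W^{4,1}_{\rm loc}(\C)$, so the distributional derivatives of $\phi_0$ up to order four coincide with the pointwise ones. The mollifications $\phi_\varepsilon$ of $\phi_0$ by nonnegative kernels therefore satisfy the matrix condition everywhere. Apply the maximum principle and let $\varepsilon\downarrow0$, using $|\phi_\varepsilon(z)-\phi_0(z)|\le C\varepsilon(1+|z|)^q$. We obtain
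\[
\E|Q(\zeta,V_\zeta)|^q\le\max_{|\zeta'|=1}\E|Q(\zeta',\zeta'X)|^q=\|P\|_q^q .
\]
For $\zeta=(1+s)^{-1/2}$ we have $Q(\zeta,V_\zeta)=\zeta^dp(X+\sqrt s\,Z)$, which proves (a).

(b) The map $\zeta\mapsto\zeta^dp\big(\frac{\zeta+\zeta^{-1}}2X+\frac{\zeta-\zeta^{-1}}{2\ii}X''\big)$ is a polynomial with values in $L^q$. On the unit circle its norm is $\|P\|_q$, by rotation invariance. The maximum principle at $\zeta=e^{-t}$ gives $\|p(\cosh(t)X+\ii\sinh(t)X'')\|_q\le e^{dt}\|P\|_q$. The argument of $p$ here has the same law as $X+\sqrt2\sinh(t)Z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemB}]
The lower bound follows from \eqref{test}. We claim that
\begin{equation}\label{Ubound}
\|U_s(X)^{1/2}\|_q\le b_q^d\,(1+s)^{d/2}\|P\|_q\qquad\text{for all }s>0 .
\end{equation}
For $q\ge2$ this follows from Jensen's inequality and Lemma~\ref{lemZ}(a). Let $q<2$. The case $q=2$ and \eqref{moments} give \eqref{Ubound} with $e^{2/q-1}$ in place of $b_q$. On the other hand, write $s=q\sinh^2t$. Janson's inequality \eqref{janson}, applied for fixed $X$, and Lemma~\ref{lemZ}(b) give
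\begin{equation}\label{Ubound2}
\|U_s(X)^{1/2}\|_q\le\|p(X+\sqrt2\sinh(t)Z)\|_q\le e^{dt}\|P\|_q .
\end{equation}
As $e^{2t}\le2\cosh2t=2+4s/q\le\frac4q(1+s)$, the claim is proved.

Let $\sigma_m:=m!\,e^m/m^m$. This sequence is increasing, and $\sigma_m\le e^m$. Keeping one term of \eqref{U} in \eqref{Ubound}, we find
\[
b_q^{-2d}B_q(d,\ell)^2\le\ell!\,\inf_{s>0}\frac{(1+s)^d}{s^\ell}=\frac{\ell!\,d^d}{\ell^\ell j^j}=(d)_\ell\,\frac{\sigma_\ell\sigma_j}{\sigma_d}\le(d)_\ell\min\{\sigma_j,\sigma_\ell\}.
\]
This gives the first two upper bounds, and also the third one if $q\ge2$. If $q<2$ and $\ell\ge1$, then \eqref{Ubound2} with $t=\ell/d$, for which $s\ge t^2$, gives $B_q(d,\ell)\le\sqrt{\ell!}\,(ed/\ell)^\ell\le(ed)^\ell$. The case $\ell=0$ is trivial.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemA}]
By \eqref{chaos}, $B_2(d,\ell)=\sqrt{(d)_\ell}$, so we may assume $q>2$. For each $d$, take any polynomial $P_d=p_d(X)$ of degree at most $d$ with $\|P_d\|_q=1$; the dimensions may depend on $d$. Put
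\[
A_{d,m}:=\frac{m!}{d!}\,|D^{d-m}P_d|^2\qquad(0\le m\le d),
\]
so that $\E A_{d,m}\le\|P_d\|_2^2\le1$. We must show that $\limsup_d\|A_{d,j}\|_{q/2}\le1$. Since $A_{d,j}$ is a polynomial of degree at most $2j$, by \eqref{moments} it is enough to prove
\begin{equation}\label{conc}
\|A_{d,j}-\E A_{d,j}\|_1\to0 .
\end{equation}
Consider the generating function
\[
\Xi_d(\mu):=\sum_{m=0}^d\binom dm\Big(\frac\mu d\Big)^m(A_{d,m}-\E A_{d,m}),\qquad\mu\in\C,
\]
which satisfies $\|\Xi_d(\mu)\|_1\le2e^{|\mu|}$.

Fix $\mu>0$ and set $s:=d/\mu$ and $r:=(1+s/2)^{-1/2}$. By \eqref{U}, $\Xi_d(\mu)=s^{-d}(U_s(X)-\E U_s(X))$. Define
\[
g(x):=s^{-d}\,\E\big|p_d\big(x/r+\ii\sqrt{s/2}\,X''\big)\big|^2,\qquad G:=g(X).
\]
The real part of $X+\sqrt sZ$ is $r^{-1}(rX+\sqrt{1-r^2}X')$. Hence $s^{-d}U_s(X)=T_rG$, and Jensen's inequality and Lemma~\ref{lemZ}(a) give $\|G\|_{q/2}\le(1+1/s)^d\le e^\mu$. Let $r_0:=\min\{1,q/2-1\}^{1/2}>0$. By \eqref{nelson}, $\|T_{r_0}G\|_2\le e^\mu$. Since $r\to0$ as $d\to\infty$, for large $d$ we get
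\[
\|\Xi_d(\mu)\|_1\le\|T_rG-\E G\|_2\le\frac r{r_0}\,e^\mu\longrightarrow0 .
\]

Let $\chi_d$ be the sign of $A_{d,j}-\E A_{d,j}$. The entire functions $\mu\mapsto\E[\chi_d\,\Xi_d(\mu)]$ are locally uniformly bounded and tend to $0$ on $(0,\infty)$. By Vitali's theorem they tend to $0$ locally uniformly. Their $j$-th Taylor coefficients $\binom djd^{-j}\|A_{d,j}-\E A_{d,j}\|_1$ then tend to $0$ too. As $\binom djd^{-j}\to1/j!$, this proves \eqref{conc}.
\end{proof}

\section{Counterexamples for $\boldsymbol{q<2}$: proof of Theorem \ref{thmC}}\label{sec6}

The idea is as follows. The function $\sin(\sqrt\omega\,x)$ has its chaos expansion concentrated around the order $\omega$, yet in $L^q$ it is exponentially close to a polynomial of degree only slightly larger than $q\omega/2$. We compose a multilinear version of this function with itself, so that the factor $q/2$ is gained at every step.

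Fix $q\in[1,2)$. Let $\omega$ be a large integer and put
\[
\theta:=\frac1\omega,\qquad N:=\omega^3,\qquad c:=\Big(\frac{(1+\theta^2)^N-(1-\theta^2)^N}2\Big)^{-1/2}.
\]
Thus $N\theta^2=\omega$ and $N\theta^3=1$. Since $(1-\theta^2)^N\le\frac12$ and $(1+\theta^2)^N\ge e^{\omega-1/(2\omega)}$,
\begin{equation}\label{cbound}
c\,(1+\theta^2)^{N/2}\le2,\qquad c\le3e^{-\omega/2}.
\end{equation}
Let $Y_0:=W(h)$ with $|h|=1$, and define polynomials recursively by
\[
Y_{j+1}:=c\,\Im\prod_{a=1}^N\big(1+\ii\theta\,Y_j^{(a)}\big),
\]
where the $Y_j^{(a)}$ are copies of $Y_j$ in disjoint sets of independent Gaussian variables. The first lemma says that $Y_K$ behaves like an element of a chaos of order about $\omega^K$.

\begin{lemma}\label{lemY}
If $\omega$ is large enough, then for every $K\ge0$ we have $\E Y_K=0$, $\E Y_K^2=1$, $\E Y_K^4\le20$ and $\|DY_K\|_2^2\le(\omega+1)^K$. Moreover,
\[
\|Y_K-T_rY_K\|_1\ge\frac1{486}\qquad\text{for }r=1-(\omega-1)^{-K}.
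\]
\end{lemma}

\begin{proof}
Expanding the product gives $Y_{j+1}=c\sum_{|S|\text{ odd}}\pm\,\theta^{|S|}\prod_{a\in S}Y_j^{(a)}$. By induction every $Y_j$ is centered. Let $\varrho_j(r):=\E[Y_j\,T_rY_j]$. Since $T_r$ factorizes over disjoint sets of variables, distinct sets $S$ do not interact, and
\[
\varrho_0(r)=r,\qquad\varrho_{j+1}=\varphi\circ\varrho_j,\qquad
\varphi(x):=\frac{(1+\theta^2x)^N-(1-\theta^2x)^N}{(1+\theta^2)^N-(1-\theta^2)^N}.
\]
Hence $\E Y_K^2=\varrho_K(1)=1$ and $\|DY_K\|_2^2=\varrho_K'(1)=\varphi'(1)^K$, where
\[
\varphi'(1)\le\omega\,\frac{(1+\theta^2)^N+1}{(1+\theta^2)^N-1}\le\omega+1 .
\]
We have $\E Y_0^4=3$. If $\E Y_j^4\le20$ and $\omega\ge100$, then by \eqref{cbound}
\[
\E Y_{j+1}^4\le c^4(1+2\theta^2+20\theta^4)^N\le16\,e^{20/\omega}\le20 .
\]

The ratio $(1-\theta^2x)/(1+\theta^2x)$ decreases in $x$. So for $0\le x<1$,
\[
\varphi(x)\le\Big(\frac{1+\theta^2x}{1+\theta^2}\Big)^N\le e^{-(\omega-1)(1-x)}\le\frac1{1+(\omega-1)(1-x)},
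\]
and consequently
\[
\frac1{1-\varphi(x)}\le1+\frac1{(\omega-1)(1-x)}.
\]
Iterating from $r=1-(\omega-1)^{-K}$, we find $(1-\varrho_K(r))^{-1}\le\sum_{j<K}(\omega-1)^{-j}+1\le3$. Thus $\Delta:=Y_K-T_rY_K$ satisfies $\|\Delta\|_2\ge\E[Y_K\Delta]\ge\frac13$, while $\|\Delta\|_4^2\le4\sqrt{20}\le18$. H\"older's inequality $\|\Delta\|_2^3\le\|\Delta\|_1\|\Delta\|_4^2$ completes the proof.
\end{proof}

We now approximate $Y_K$ in $L^q$, in a different way for each part of the theorem. In each case we choose numbers $\lambda,R>0$, a function $\psi$ holomorphic on $\C\setminus\{0\}$ with $\psi(1)=0$, and a set $I\subset\mathbb Z$. They are chosen so that
\begin{equation}\label{H}
H:=\Re\psi(z)+\frac q4|z|^2+\frac{2-q}4\Re z^2-\frac12
\end{equation}
is constant on the circle $|z|=R$, and $\delta:=\lambda\log R-H>0$.

\smallskip
\noindent{\bf Case (i).} Fix $\lambda\in(\frac q2,1)$ and let
\[
R:=\sqrt{2\lambda/q}>1,\qquad\psi(z):=\tfrac{2-q}4(1-z^2),\qquad I:=\{m\le\lambda\omega\}.
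\]
Then $H=\frac q4(R^2-1)$ and $\delta=\frac q4(R^2\log R^2-R^2+1)>0$.

\smallskip
\noindent{\bf Case (ii).} Fix $\lambda\in(1,2-\frac q2)$ and, for $R<1$, let
\[
\psi(z):=\tfrac{2-q}4R^4(1-z^{-2}),\qquad I:=\{m\ge\lambda\omega\}.
\]
On the circle $R^4z^{-2}=\bar z^2$, so $H=\frac q4R^2+\frac{2-q}4R^4-\frac12$. As a function of $R$, the quantity $\delta$ vanishes at $R=1$, with derivative $\lambda-(2-\frac q2)<0$. We fix $R<1$ so close to $1$ that $\delta>0$.

\smallskip
In both cases $\sum_{m\notin I}R^{-m}\le CR^{-\lambda\omega}$. Here and below, $C$ denotes constants depending only on $q,\lambda,R$. Put $P_0:=Y_0$. Given a polynomial $P_j$ in the same variables as $Y_j$, let $P_j^{(a)}$ be its copy in the variables of $Y_j^{(a)}$, and define
\[
\Phi(z):=c\,e^{\omega\psi(z)}\prod_{a=1}^N\big(1+\ii\theta zP_j^{(a)}\big)=\sum_{m\in\mathbb Z}\Phi_mz^m,\qquad
P_{j+1}:=\Im\sum_{m\in I}\Phi_m .
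\]
Each Laurent coefficient $\Phi_m$ is a linear combination of the products $\prod_{a\in S}P_j^{(a)}$. Only sets with $|S|\le m$ occur in Case (i), and only sets with $|S|\ge m$ occur in Case (ii). In particular the last sum has finitely many nonzero terms. Degrees and chaos orders add when functions of disjoint variables are multiplied, so
\begin{equation}\label{degree}
\begin{aligned}
&\deg P_j\le(\lambda\omega)^j&&\text{in Case (i)},\\
&J_mP_j=0\ \text{ for all }m<(\lambda\omega)^j&&\text{in Case (ii)}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lemPY}
In both cases, if $\omega$ is large enough and $K\le\delta\omega/(4\log\omega)$, then $\|Y_K-P_K\|_q\le\omega^{-2}$.
\end{lemma}

\begin{proof}
Let $\eta_j:=\|Y_j-P_j\|_q$, and suppose that $\eta_j\le\omega^{-2}$. For all $w\in\C$,
\[
|1+w|^q\le1+q\Re w+q\Big(\frac q4|w|^2-\frac{2-q}4\Re w^2\Big)+C|w|^3 .
\]
This is Taylor's formula for $|w|\le\frac12$, and is trivial otherwise. Apply it to $w=\ii\theta zY_j$ with $|z|=R$, and use the moment bounds of Lemma~\ref{lemY}. Replacing $Y_j$ by $P_j$ changes the $L^q$ norm by at most $R\theta\eta_j\le R\theta^3$, so
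\[
\|1+\ii\theta zP_j\|_q\le\exp\Big(\theta^2\Big(\frac q4|z|^2+\frac{2-q}4\Re z^2\Big)+C\theta^3\Big).
\]
The $L^q$ norm of a product of independent factors is the product of their norms. By \eqref{cbound} and \eqref{H}, we get $\|\Phi(z)\|_q\le Ce^{\omega H}$ on $|z|=R$. Cauchy's formula gives $\|\Phi_m\|_q\le Ce^{\omega H}R^{-m}$, whence
\[
\|\Im\Phi(1)-P_{j+1}\|_q\le\sum_{m\notin I}\|\Phi_m\|_q\le Ce^{-\delta\omega}.
\]

Next, $\|1+\ii\theta Y_j\|_q\le\|1+\ii\theta Y_j\|_2=\sqrt{1+\theta^2}$. Write each factor of $\Phi(1)$ as $(1+\ii\theta Y_j^{(a)})+\ii\theta(P_j^{(a)}-Y_j^{(a)})$ and expand. By independence, \eqref{cbound} and $N\theta\eta_j\le1$,
\[
\|\Im\Phi(1)-Y_{j+1}\|_q\le c\Big[\big(\sqrt{1+\theta^2}+\theta\eta_j\big)^N-(1+\theta^2)^{N/2}\Big]\le2\big(e^{N\theta\eta_j}-1\big)\le4\omega^2\eta_j .
\]
We have shown that $\eta_j\le\omega^{-2}$ implies $\eta_{j+1}\le4\omega^2\eta_j+C_0e^{-\delta\omega}$, with $C_0$ independent of $j$ and $\omega$. For $j\le K$ and large $\omega$, we have $C_0\,\omega^{3j}e^{-\delta\omega}\le C_0e^{-\delta\omega/4}\le\omega^{-2}$. Since $\eta_0=0$, induction gives $\eta_j\le C_0\,\omega^{3j}e^{-\delta\omega}\le\omega^{-2}$ for all $j\le K$.
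\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Choose $\lambda$ so that $\alpha<\frac12\log\frac1\lambda$ in Case (i), and $\alpha<\log\lambda$ in Case (ii). Given a large $d$, set $\omega:=\lceil8\delta^{-1}\log d\rceil$. Let $K$ be the number $\log d/\log(\lambda\omega)$, rounded down in Case (i) and up in Case (ii). Then $K\sim\Lambda(d)$ and $\log\omega=o(K)$. For large $d$ we also have $K\le2\log d/\log\omega\le\delta\omega/(4\log\omega)$. So Lemma~\ref{lemPY} applies, and in particular $\|P_K\|_q\le2$.

(i) By \eqref{degree}, $P_K\in\mP_d(\R)$. Take $r=1-(\omega-1)^{-K}$. From \eqref{pseudo} and Lemmas~\ref{lemY} and~\ref{lemPY},
\[
2(\omega-1)^{-K/2}\|DP_K\|_q\ge\|P_K-T_rP_K\|_q\ge\frac1{486}-\frac2{\omega^2}\ge\frac1{500}.
\]
Since $(\lambda\omega)^{K+1}>d$, it follows that
\[
\frac{\|DP_K\|_q}{\|P_K\|_q}\ge\frac{(\omega-1)^{K/2}}{2000}\ge\frac{\sqrt d}{2000\sqrt{\lambda\omega}}\Big(\frac{\omega-1}{\lambda\omega}\Big)^{K/2}=\sqrt d\,\exp\Big(\big(\tfrac12\log\tfrac1\lambda+o(1)\big)\Lambda(d)\Big).
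\]

(ii) Take $r:=1-10^{-4}(\omega+1)^{-K}$ and $F:=T_rP_K$. By \eqref{degree}, $\Pi_{d-1}F=0$. H\"older's inequality and Lemma~\ref{lemY} give $\|Y_K\|_q\ge\|Y_K\|_1\ge20^{-1/2}$, while \eqref{pseudo} gives $\|Y_K-T_rY_K\|_2\le\frac1{50}$. Hence
\[
\|F\|_q\ge20^{-1/2}-\tfrac1{50}-\omega^{-2}\ge\tfrac15 .
\]
For any polynomial $G$, formula \eqref{chaos} and estimate \eqref{smooth}, used in both $L^q$ and $L^{\overline q}$, give
\[
|\E[G\,\lop F]|=r\,\big|\E\langle T_{\sqrt r}DP_K,T_{\sqrt r}DG\rangle\big|\le\frac{\sqrt{\overline q-1}}{1-r}\,\|P_K\|_q\|G\|_{\overline q}.
\]
Since $(\lambda\omega)^{K-1}<d$, we conclude that
\[
\frac{\|\lop F\|_q}{\|F\|_q}\le C(\omega+1)^K\le C\,d\,\lambda\omega\Big(\frac{\omega+1}{\lambda\omega}\Big)^K=d\,\exp\big(-(\log\lambda+o(1))\Lambda(d)\big).\qedhere
\]
\end{proof}

\appendix

\section{Wiener chaos and hypercontractivity}\label{app}

General references for this appendix are \cite{Jan97,Nua}. For $F=f(X)\in\mS_\mV$ and an independent copy $X'$ of $X$, Mehler's formula reads
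\begin{equation}\label{mehler}
T_rF=\E\big[f(rX+\sqrt{1-r^2}\,X')\,\big|\,X\big].
\end{equation}
In particular $|T_rF|\le T_r|F|$, and $T_r$ is a contraction of every $L^q$. One has $DJ_m=J_{m-1}D$ and, for $F,G\in\mS_\mV$ and $r\in[0,1]$,
\begin{equation}\label{chaos}
\E\langle D^kF,T_rD^kG\rangle=\sum_{m\ge k}(m)_k\,r^{m-k}\,\E\langle J_mF,J_mG\rangle .
\end{equation}
In our notation, \cite[Lemma 2.8]{AMR} states that
\begin{equation}\label{mean}
|\E D^kG|\le\sqrt{k!}\,\kappa_q^{k/2}\,\|G\|_{\overline q}\qquad(G\in\mS_\mV,\ 1<q<\infty).
\end{equation}
Nelson's hypercontractivity theorem states that
\begin{equation}\label{nelson}
\|T_rF\|_{p_2}\le\|F\|_{p_1}\qquad\text{if }1<p_1\le p_2<\infty\text{ and }r^2\le\frac{p_1-1}{p_2-1}.
\end{equation}
It implies that, for $P\in\mP_d(\mV)$ and $1\le q\le2\le p<\infty$,
\begin{equation}\label{moments}
\|P\|_p\le(p-1)^{d/2}\|P\|_2,\qquad\|P\|_2\le e^{(2/q-1)d}\|P\|_q .
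\end{equation}
For the first inequality, write $P=T_r\sum_{m\le d}r^{-m}J_mP$ with $r=(p-1)^{-1/2}$. That inequality shows that the convex function $w\mapsto\log\|P\|_{1/w}$ has slope at least $-2d$ at $w=\frac12$, which gives the second (cf.\ \cite[Theorem 9.22]{OD}).

Finally, let $Z$ be a standard complex Gaussian vector in $\C^n$ and $g$ a holomorphic polynomial. Janson's inequality \cite{Jan83} (see also \cite{Car}) states that
\begin{equation}\label{janson}
\|g(\sqrt{q/2}\,Z)\|_2\le\|g(Z)\|_q\qquad(0<q\le2).
\end{equation}
It extends to vector-valued $g=(g_a)$, because $\sum_a\|g_a(Z)\|_q^2\le\|g(Z)\|_q^2$ for $q\le2$ by Minkowski's inequality.

\begin{thebibliography}{WYZZZ26}

\bibitem[AMR21]{AMR} D. Addona, M. Muratori and M. Rossi. On the equivalence of Sobolev norms in Malliavin spaces. arXiv:2108.11612, 2021.

\bibitem[Car91]{Car} E. A. Carlen. Some integral identities and inequalities for entire functions and their application to the coherent state transform. \emph{J. Funct. Anal.}, 97:231--249, 1991.

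\bibitem[CCLZ26]{CCLZ} F. Chen, S. Chewi, J. Lu and M. S. Zhang. Sharp Gaussian divergence and Bernstein--Markov inequalities. arXiv:2609.32851, 2026.

\bibitem[EI20]{EI} A. Eskenazis and P. Ivanisvili. Dimension independent Bernstein--Markov inequalities in Gauss space. \emph{J. Approx. Theory}, 253:105377, 2020. arXiv:1808.01273.

\bibitem[HL26]{HL} G. Han and P. Li. High-order Talagrand and Eldan--Gross inequalities via Besov-type variance functionals. arXiv:2606.14876, 2026.

\bibitem[Jan83]{Jan83} S. Janson. On hypercontractivity for multipliers on orthogonal polynomials. \emph{Ark. Mat.}, 21:97--110, 1983.

\bibitem[Jan97]{Jan97} S. Janson. \emph{Gaussian Hilbert spaces}. Cambridge University Press, 1997.

\bibitem[Kos26]{Kos} E. Kosov. Dimension-free Markov--Bernstein inequalities for product measures. arXiv:2606.13575, 2026.

\bibitem[Led94]{Led} M. Ledoux. Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space. \emph{Bull. Sci. Math.}, 118:485--510, 1994.

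\bibitem[Mey84]{Mey} P.-A. Meyer. Transformations de Riesz pour les lois gaussiennes. In \emph{S\'eminaire de Probabilit\'es XVIII}, Lecture Notes in Math. 1059, pages 179--193. Springer, 1984.

\bibitem[MN14]{MN} M. Mendel and A. Naor. Nonlinear spectral calculus and super-expanders. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 119:1--95, 2014.

\bibitem[NS94]{NS} N. Nisan and M. Szegedy. On the degree of Boolean functions as real polynomials. \emph{Comput. Complexity}, 4:301--313, 1994.

\bibitem[Nua06]{Nua} D. Nualart. \emph{The Malliavin calculus and related topics}. Springer, second edition, 2006.

\bibitem[O'D14]{OD} R. O'Donnell. \emph{Analysis of Boolean functions}. Cambridge University Press, 2014.

\bibitem[OP11]{OP} K. Oleszkiewicz and K. Pietruska-Pa{\l}uba. Orlicz-space Hardy and Landau--Kolmogorov inequalities for Gaussian measures. arXiv:1111.4869, 2011.

\bibitem[Pis86]{Pis} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and analysis}, Lecture Notes in Math. 1206, pages 167--241. Springer, 1986.

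\bibitem[PV14]{PV} M. Pronk and M. Veraar. Tools for Malliavin calculus in UMD Banach spaces. \emph{Potential Anal.}, 40:307--344, 2014.

\bibitem[Sug85]{Sug} H. Sugita. Sobolev spaces of Wiener functionals and Malliavin's calculus. \emph{J. Math. Kyoto Univ.}, 25:31--48, 1985.

\bibitem[SZ47]{SZ} R. Salem and A. Zygmund. On lacunary trigonometric series. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 33:333--338, 1947.

\bibitem[Wan26]{Wan} Z. Wang. On the equivalence of Sobolev norms in infinite dimensions. arXiv:2608.24702, 2026.

\bibitem[WYZZZ26]{WYZZZ} Z. Wang, J. Yu, F. Zhang, X. Zhang and S. Zhao. Sobolev spaces in infinite dimensions. arXiv:2602.04136, 2026.

\end{thebibliography}

\end{document}
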